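\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ok}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A transformation law for residue currents of arbitrary ideals}
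\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a transformation law, with no error term, for the Andersson--Wulcan currents of any two ideals $\I\subseteq\J$ of holomorphic functions: $R^\J$ is the limit of $R^\I$ multiplied by explicit smooth matrices. This sharpens L\"ark\"ang's comparison formula, and it holds more generally for any morphism from a Hermitian complex to a Hermitian resolution. We determine when the error term in the comparison formula vanishes. For Cohen--Macaulay $\I$, we show that the limit can be replaced by a single smooth matrix precisely when $\J$ is Cohen--Macaulay of the same codimension. We also prove the formula of Vasconcelos for the Jacobian ideal of a holomorphic mapping without any assumption on projective dimension or embedded primes.
\end{abstract}

\maketitle

\section{Introduction}

Residue currents represent ideals of holomorphic functions as annihilators. To compute with them, one wants to obtain the current of an ideal from the current of a smaller and simpler ideal. For complete intersections the transformation law does this. For general ideals there is a comparison formula, but it contains a new residue current as an error term. In this article we show that there is an exact law for all ideals, and that it is in several respects best possible.

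\subsection{The transformation law and the comparison formula}

Let $\Ok=\Ok_{\C^n,0}$. If $f=(f_1,\dots,f_p)$ is a complete intersection, then the Coleff--Herrera product
\[
\mu^f=\dbar\frac1{f_p}\wedge\dots\wedge\dbar\frac1{f_1}
\]
of \cite{CH} has as annihilator the ideal $\J(f)$ generated by $f$, by the duality theorem of \cite{DS,Pas}. The transformation law, \cite{DS}, states that $\mu^g=(\det A)\mu^f$ if $g=(g_1,\dots,g_p)$ is another complete intersection and $f=gA$.

For an arbitrary ideal $\J$, let $(E,\varphi)$ be a free resolution of $\Ok/\J$ with $E_0=\Ok$, equipped with Hermitian metrics. Andersson and Wulcan, \cite{AW1}, associated with it an $E$-valued current $R^\J$ with annihilator $\J$. Let $\I\subseteq\J$, and let $(F,\psi)$ be such a resolution of $\Ok/\I$. The map $\Ok/\I\to\Ok/\J$ lifts to a morphism of complexes $a\colon F\to E$ with $a_0=1$. L\"ark\"ang's comparison formula, \cite[Theorems~1.2 and~3.2]{Lar1}, reads
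\begin{equation}\label{eq:old}
R^\J-aR^\I=\nabla M,\qquad \nabla=\varphi-\dbar,
\end{equation}
where $M$ is the residue of a singular form built from both resolutions. If both ideals are Cohen--Macaulay of codimension $p$ and both resolutions have length $p$, then $M=0$, and one gets the exact law $R^\J=aR^\I$, \cite[Theorem~1.3]{Lar1}.

Formula \eqref{eq:old} has since been extended to twisting cochains by Johansson, \cite{Joh}, and to cohesive modules by Wei, \cite{Wei}, in both cases with the error term. Two special situations are better understood. When $\I$ is the ideal of a variety $Z$ of pure dimension, $M$ is expressed in \cite{Lar2} by almost semi-meromorphic currents on $Z$. When $\J$ has pure dimension, $R^\J$ is a product of almost semi-meromorphic currents and Coleff--Herrera currents, \cite{AL}.

\subsection{A transformation law for arbitrary ideals}

Let $\varphi^*$ be the adjoint of $\varphi$, and consider the smooth $\End E$-valued form
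\begin{equation}\label{eq:box}
\Box=\varphi\varphi^*+\varphi^*\varphi-\dbar\varphi^*.
\end{equation}
Since $\varphi\varphi^*+\varphi^*\varphi\ge0$ and the last term has positive form degree, $\eps+\Box$ is invertible for all $\eps>0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\I\subseteq\J\subseteq\Ok$ be any ideals, and let $E$, $F$ and $a$ be as above. Then
\begin{equation}\label{eq:main}
R^\J=\lim_{\eps\to0^+}\eps(\eps+\Box)^{-1}a\,R^\I .
\end{equation}
The current $M$ in \eqref{eq:old} equals $-\lim_{\eps\to0^+}\varphi^*(\eps+\Box)^{-1}aR^\I$. Moreover, $R^\J=aR^\I$ if and only if $\varphi^*aR^\I=0$.
\end{thm}

Thus the smooth matrices $\eps(\eps+\Box)^{-1}a$ take the place of $\det A$. The ideals may have different codimensions, components of different dimensions, and embedded components. In particular, every Andersson--Wulcan current is obtained in this way from the Coleff--Herrera product of any complete intersection contained in the ideal. In the Cohen--Macaulay situation above, $aR^\I$ takes values in the last module $E_p$, on which $\varphi^*$ vanishes, so we recover the law from \cite{Lar1}.

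The general version, Theorem~\ref{thm:general}, allows $E$ to be a resolution of any coherent sheaf and $F$ to be any Hermitian complex. It also holds on singular spaces and for cohesive modules, see Section~\ref{ssec:ext}. The proof rests on Theorem~\ref{thm:hodge}: the forms $\eps(\eps+\Box)^{-1}$ converge as operators on \emph{all} pseudomeromorphic currents, and the limit is a projection onto the kernel of $\Box$. The currents $R^\J$ and $aR^\I$ are cohomologous, and $R^\J$ turns out to be the harmonic representative of their class.

Several ingredients have predecessors. For a Koszul complex, $\eps(\eps+\Box)^{-1}$ is the regularization of the Bochner--Martinelli current used in \cite{PTY}. The form $\Box$ is part of the curvature of the superconnection studied by Bismut, \cite{Bis}. The algebra of the projection resembles that in \cite{CD}, with $\varphi^*$ in the role of Kostant's codifferential. We also use Tikhonov's regularization of the Moore--Penrose inverse and its classical expansion in minors, cf.\ \cite{Dec}.

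\subsection{Smooth transformation laws and Cohen--Macaulay ideals}

The exactness of $E$ is necessary for any law like \eqref{eq:main}, see Proposition~\ref{prop:exact}. One may still hope to avoid the limit by choosing the metrics, or the matrix, more cleverly. When $\I$ is Cohen--Macaulay, for instance a complete intersection, we can say exactly when this is possible.

\begin{thm}\label{thm:smooth}
Let $\I\subseteq\J\subsetneq\Ok$, where $\I$ is Cohen--Macaulay of codimension $p\ge1$, and fix any Hermitian resolutions $F$ and $E$ as above. There is a germ of a smooth $\Hom(F,E)$-valued form $A$ such that $R^\J=AR^\I$ if and only if $\J$ is Cohen--Macaulay of codimension $p$.
\end{thm}

The new part is the necessity. It is a converse to \cite[Theorem~1.3]{Lar1}, and it shows that the almost semi-meromorphic factors in \cite{AL} cannot in general be chosen smooth. When $\I$ is not Cohen--Macaulay, Theorem~\ref{thm:main} decides whether $A=a$ works, but we do not classify the pairs for which some other smooth $A$ exists.

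\subsection{The Jacobian ideal of a holomorphic mapping}

Let $f=(f_1,\dots,f_m)\in\Ok^{\oplus m}$, and let $\mathcal Jac(f)$ be the ideal generated by the coefficients of $df:=df_1\wedge\dots\wedge df_m$. Let $W$ be the union of the irreducible components of the zero set $Z(f)$ that have codimension $m$, and let $\I_W$ be its ideal, so that $\I_W=\Ok$ if $W$ is empty. In \cite[Theorem~1.4]{Lar1} the comparison formula is used to prove that
\begin{equation}\label{eq:vasc}
\J(f):\mathcal Jac(f)=\I_W,
\end{equation}
provided that $\Ok/\J(f)$ has a free resolution of length at most $m$. This is presented there as a slightly weaker variant of a theorem of Vasconcelos for polynomial rings, \cite{Vas}. For $m=n$, see also Wiebe, \cite{Wie}, and Hickel, \cite{Hic}. Related inclusions of Jacobian ideals in multiplier ideals are proved in \cite[Section~4]{ELSV}.

The hypothesis excludes embedded primes of codimension greater than $m$, which occur already for $f=(x^2,y^2,xz+yw)$. We remove it, and at the same time pass from functions to forms.

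\begin{thm}\label{thm:jac}
Let $f\in\Ok^{\oplus m}$ be arbitrary, and let $\eta$ be a germ of a holomorphic form. Then the coefficients of $\eta\wedge df$ belong to $\J(f)$ if and only if the pullback of $\eta$ to $W_{\rm reg}$ vanishes. In particular, \eqref{eq:vasc} always holds.
\end{thm}

The proof, in Section~\ref{sec:jac}, is independent of Theorem~\ref{thm:main}. It replaces the free resolution by a vanishing theorem of Koll\'ar and Takegoshi.

\section{Hermitian complexes and pseudomeromorphic currents}\label{sec:prel}

Throughout, $X$ is a connected complex manifold.

\subsection{Hermitian complexes}

A \emph{Hermitian complex} $(E,\varphi)$ is a complex
\[
0\to E_N\xrightarrow{\varphi_N}\cdots\xrightarrow{\varphi_1}E_0\to0
\]
of Hermitian holomorphic vector bundles on $X$. We do not assume that it is generically exact. It is a \emph{resolution} if the complex of sheaves is exact at $E_k$ for all $k\geq1$. In that case, by the Buchsbaum--Eisenbud criterion, \cite[Theorem~20.9]{Eis},
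\begin{equation}\label{eq:BE}
\text{$E$ is pointwise exact at $E_k$ outside a subvariety of codimension $\ge k$.}
\end{equation}

We use the sign conventions of \cite{AW1,Lar1}. Thus $E=\bigoplus E_k$ is $\mathbb Z_2$-graded, and odd endomorphisms, such as $\varphi$ and $\varphi^*$, anticommute with forms of odd degree. On $E$-valued currents, $\nabla=\varphi-\dbar$. If $(F,\psi)$ is a second complex and $T$ takes values in $\Hom(F,E)$, then
\[
\nabla T=\varphi T-(-1)^{\deg T}T\psi-\dbar T.
\]
We have $\nabla^2=0$, and $\nabla(\alpha T)=(\nabla\alpha)T+(-1)^{\deg\alpha}\alpha\nabla T$ if $\alpha$ is smooth. A morphism of complexes $a$ satisfies $\nabla a=0$.

By solving a sequence of $\dbar$-equations one gets the following standard fact, cf.\ \cite[Proposition~2.3]{AW1} and its proof.

\begin{lma}\label{lma:dolb}
If a holomorphic section $\xi$ of $E_k$ equals $\nabla V$ for some $E$-valued current $V$, then $\xi$ is locally of the form $\varphi_{k+1}\zeta$ with $\zeta$ holomorphic.
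\end{lma}

\subsection{Pseudomeromorphic currents}

We refer to \cite{AW2,AW3} for this material. An \emph{elementary current} in a polydisc with coordinates $z=(z',z'')$ has the form
\begin{equation}\label{eq:elem}
\tau=\omega\wedge\frac1{(z')^\alpha}\,\dbar\frac1{(z''_1)^{\beta_1}}\wedge\dots\wedge\dbar\frac1{(z''_q)^{\beta_q}},
\end{equation}
where $\omega$ is a test form, $\alpha_i\geq0$ and $\beta_i\ge1$. We call the $z''_i$ its \emph{residue variables}. A current is \emph{pseudomeromorphic} if it is locally a finite sum of currents $\pi_*\tau$, where $\tau$ is elementary and $\pi$ is a composition of modifications, simple projections and open inclusions. Given finitely many ideals on $X$, one can arrange by Hironaka's theorem that the pullback of each of them under each $\pi$ is either zero or generated by a monomial in $z$; see the proof of \cite[Proposition~3.1]{AW3}.

Pseudomeromorphic currents are preserved by $\dbar$ and by multiplication by smooth forms. They have restrictions $\mathbf 1_VT$ to subvarieties $V$, which commute with multiplication by smooth forms, are supported on $V$, and equal $T$ if $T$ is supported on $V$.

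\begin{prop}[{\cite[Proposition~2.3 and Corollary~2.4]{AW2}}]\label{prop:dim}
Let $T$ be pseudomeromorphic with support in a subvariety $V$. If $h$ is holomorphic and vanishes on $V$, then $\bar hT=0$. If $T$ has bidegree $(*,q)$ and $\codim V>q$, then $T=0$.
\end{prop}

The last statement is called the \emph{dimension principle}. A current is \emph{almost semi-meromorphic} if it is the direct image under a modification of a smooth form divided by a holomorphic section of a line bundle. Such currents form an algebra, and each is determined by its restriction to the complement of any proper subvariety.

\subsection{The currents $U^E$ and $R^E$}

Where $\varphi$ has maximal rank, let $\sigma$ be its Moore--Penrose inverse. The form $\sum_{j\ge0}\sigma(\dbar\sigma)^j$ has an almost semi-meromorphic extension $U^E$ to $X$, and
\[
R^E:=\Id-\nabla U^E .
\]
This is the definition in \cite{AW1}; see \cite{Joh} for complexes that are not generically exact. Clearly $\nabla R^E=0$. The $\Hom(E_\ell,E_k)$-components of $U^E$ and $R^E$ have bidegrees $(0,k-\ell-1)$ and $(0,k-\ell)$, respectively.

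If $E$ is a resolution, then $R^E$ vanishes on $E_\ell$ for $\ell\ge1$, \cite[Theorem~3.1]{AW1}. When $E$ resolves $\Ok/\J$ and $E_0=\Ok$, we therefore identify $R^E$ with the $E$-valued current $R^\J=R^E1$. It has support in $Z(\J)$, so its $E_k$-component $R^\J_k$ vanishes for $k<\codim Z(\J)$. For the Koszul complex of a complete intersection $f=(f_1,\dots,f_p)$ with the trivial metric, the current is $\mu^f\wedge e$, where $e$ is the standard generator of the last module, \cite[Theorem~4.1]{PTY}.

\section{The resolvent acting on pseudomeromorphic currents}\label{sec:res}

Let $(E,\varphi)$ be any Hermitian complex. The form \eqref{eq:box} is $\Box=\nabla\varphi^*$, so $\nabla\Box=0$. Applying $\nabla$ to $\varphi^*\varphi^*=0$, we see that $\Box$ commutes with $\varphi^*$. For $\eps>0$ we define the smooth forms
\[
R_\eps=\eps(\eps+\Box)^{-1},\qquad U_\eps=\varphi^*(\eps+\Box)^{-1}=(\eps+\Box)^{-1}\varphi^* .
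\]
They satisfy
\begin{equation}\label{eq:eps}
\nabla U_\eps=\Id-R_\eps,\qquad \nabla R_\eps=0,\qquad \varphi^*R_\eps=\eps U_\eps,\qquad \Box R_\eps=\eps(\Id-R_\eps).
\end{equation}

\begin{thm}\label{thm:hodge}
Let $T$ be a pseudomeromorphic current with values in $E$, or in $\Hom(F,E)$ for some complex $F$. Then the limits
\[
\cU T:=\lim_{\eps\to0^+}U_\eps T,\qquad \cR T:=\lim_{\eps\to0^+}R_\eps T
\]
exist and are pseudomeromorphic. They have the following properties.
\begin{enumerate}
\item[(a)] $T=\cR T+\nabla\cU T+\cU\nabla T$, and $\nabla\cR T=\cR\nabla T$.
\item[(b)] $\varphi^*\cR T=0$ and $\Box\cR T=0$. If $\Box T=0$, then $\cR T=T$.
\item[(c)] If $T$ is almost semi-meromorphic, then $\cU T=U^ET$. In particular, $\cU\Id=U^E$ and $\cR\Id=R^E$.
\end{enumerate}
\end{thm}

The difficulty is that $T$ may be concentrated where the rank of $\varphi$ drops, and that the singular values of $\varphi$ tend to zero at different rates. The first two lemmas below show that $U_\eps$ is a combination of fixed forms with scalar coefficients that are never differentiated. The third computes the limits of these coefficients.

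\begin{lma}\label{lma:series}
Let $\sigma_\eps=\varphi^*(\eps+\varphi\varphi^*)^{-1}$. Then $\sigma_\eps\sigma_\delta=0$ for all $\eps,\delta>0$, and $U_\eps=\sum_{j\ge0}\sigma_\eps(\dbar\sigma_\eps)^j$.
\end{lma}

\begin{proof}
Let $G=(\eps+\varphi\varphi^*+\varphi^*\varphi)^{-1}$. Since $\varphi^*\varphi^*=0$, we have $\sigma_\eps=\varphi^*G=G\varphi^*$, which gives the first claim. Put $B=(\dbar\varphi^*)G$. The finite Neumann series gives $U_\eps=\sum_j\sigma_\eps B^j$. Now $\varphi^*$ commutes with $G$ and with $\dbar\varphi^*$, so $\sigma_\eps B^j\varphi^*=0$. Since $\dbar\sigma_\eps=B-\varphi^*\dbar G$, induction gives $\sigma_\eps B^j=\sigma_\eps(\dbar\sigma_\eps)^j$.
\end{proof}

Regard $\varphi$ as a matrix $(\varphi_{ij})$ in a local smooth orthonormal frame of $E$. By the Cauchy--Binet formula,
\[
\det(\Id+\eps^{-1}\varphi\varphi^*)=\sum_{r\ge0}\eps^{-r}d_r,\qquad d_r=\sum_{|I|=|J|=r}|\det\varphi_{IJ}|^2,
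\]
where $d_0=1$. This is an identity for all square matrices $\varphi$, and its logarithmic derivative with respect to the entry $\varphi_{ij}$ gives
\begin{equation}\label{eq:minors}
\sigma_\eps=\frac{\sum_{r\ge1}\eps^{-r}s_r}{\sum_{r\ge0}\eps^{-r}d_r},\qquad
(s_r)_{ji}=\sum_{|I|=|J|=r}\overline{\det\varphi_{IJ}}\;\frac{\partial\det\varphi_{IJ}}{\partial\varphi_{ij}}.
\end{equation}
In particular, on an open set where $\varphi$ has constant rank $\rho\geq 1$, the forms $\sigma_\eps$ converge in $C^\infty$ to $s_\rho/d_\rho$. Diagonalizing $\varphi\varphi^*$ at a point shows that this limit is $\sigma$. The same applies to each $\varphi_k$ separately.

\begin{lma}\label{lma:scalar}
Suppose that $X$ is a polydisc, and that for each $r$ the ideal of $r\times r$ minors of $\varphi$ is generated by $m_r$, which is a monomial or zero, with $m_0=1$. Then there are smooth functions $v_r>0$ and smooth odd endomorphisms $t_r$, independent of $\eps$, such that
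\begin{equation}\label{eq:scalar}
U_\eps=\sum_{j\ge0}\;\sum_{r_0,\dots,r_j\ge1}\kappa_{r_0}\cdots\kappa_{r_j}\;t_{r_0}\,\dbar t_{r_1}\cdots\dbar t_{r_j},
\qquad
\kappa_r=\frac{\eps^{-r}\,\overline{m_r}}{\sum_{i\ge0}\eps^{-i}|m_i|^2v_i}.
\end{equation}
\end{lma}

\begin{proof}
If $m_r\not\equiv0$, then the minors $\det\varphi_{IJ}$ of order $r$ are $m_r$ times smooth functions without common zeros. Hence $d_r=|m_r|^2v_r$ and $s_r=\overline{m_r}\,t_r$, with $v_r>0$ and $t_r$ smooth. If $m_r\equiv0$, put $v_r=1$ and $t_r=0$. By \eqref{eq:minors}, $\sigma_\eps=\sum_r\kappa_rt_r$.

Comparing coefficients in $\sigma_\eps\sigma_\delta=0$ gives $s_rs_{r'}=0$, and thus by continuity $t_rt_{r'}=0$, for all $r,r'$. Therefore $(\dbar t_r)t_{r'}=t_r\dbar t_{r'}$, and so
\[
t_{r_0}\,\dbar t_{r_1}\cdots\dbar t_{r_{j-1}}\,t_{r_j}=t_{r_0}t_{r_1}\,\dbar t_{r_2}\cdots\dbar t_{r_j}=0 .
\]
When we expand $\sigma_\eps(\dbar\sigma_\eps)^j$, all terms containing some $\dbar\kappa_r$ thus vanish, and \eqref{eq:scalar} follows from Lemma~\ref{lma:series}.
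\end{proof}

Let $\tau$ be the elementary current \eqref{eq:elem}. If $m$ is a monomial in $z'$, we write $\tau/m$ for the elementary current obtained by replacing $(z')^\alpha$ by $m\,(z')^\alpha$. Then $m\cdot(\tau/m)=\tau$.

\begin{lma}\label{lma:limit}
Call an index $r$ \emph{admissible} if $m_r$ is a nonzero monomial in $z'$ alone, and let $\rho\geq0$ be the largest admissible index. Then
\[
\lim_{\eps\to0^+}\kappa_{r_0}\cdots\kappa_{r_j}\tau=
\begin{cases}
v_\rho^{-j-1}\,\tau/m_\rho^{j+1}&\text{if } r_0=\dots=r_j=\rho,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lma}

\begin{proof}
If $r$ is not admissible, then $\overline{m_r}\tau=0$ by Proposition~\ref{prop:dim}. So we may assume that $r_0,\dots,r_j$ are admissible. We may also omit the non-admissible terms from the denominators in \eqref{eq:scalar}, since this changes each $\kappa_r$ by a smooth combination of the corresponding $\overline{m_i}$. From now on all indices are admissible.

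Let $\Sigma$ be the simplex $\{c=(c_r): c_r\ge0,\ \sum c_r=1\}$, and for $c\in\Sigma$ put
\[
\Phi_c(z)=\frac{c_{r_0}\cdots c_{r_j}}{\big(\sum_rc_rv_r(z)\big)^{j+1}} .
\]
Since all $v_r$ are positive, $c\mapsto\Phi_c$ is a continuous map from the compact set $\Sigma$ to $C^\infty$. Let $c(\eps,z)\in\Sigma$ be proportional to $(\eps^{-r}|m_r(z)|^2)_r$, and let $\tau'=\tau/(m_{r_0}\cdots m_{r_j})$. Then
\[
\kappa_{r_0}\cdots\kappa_{r_j}\tau=\Phi_{c(\eps,z)}(z)\,\tau' .
\]

Let $z'=(z_1,\dots,z_l)$ and fix a test form $\xi$. In polar coordinates $z_i=x_ie^{\mathrm i\theta_i}$ we have, for any smooth function $\Phi$,
\begin{align*}
\langle\Phi\tau',\xi\rangle&=\int_{x\in(0,\infty)^l}L_x(\Phi)\,x_1\cdots x_l\,dx,\\
L_x(\Phi)&=\int_{[0,2\pi]^l}(z')^{-\gamma}\,\big(\partial_{z''}^{\,\delta}(\Phi g)\big)(z',0)\,d\theta,
\end{align*}
where the multi-indices $\gamma,\delta$ and the test function $g$ depend only on $\tau'$ and $\xi$. A polynomial in $z_i,\bar z_i$ of degree less than $\gamma_i$ has integral zero against $z_i^{-\gamma_i}d\theta_i$. Taylor's formula with integral remainder, applied in one variable at a time, therefore gives
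\[
|L_x(\Phi)|\le C\,\|\Phi\|_{C^{|\gamma|+|\delta|}(\operatorname{supp}g)},
\]
with $C$ independent of $x$. Also, $L_x=0$ for $x$ outside a bounded set.

The functional $L_x$ only involves the values of $\Phi$ on the set $\{|z_i|=x_i,\ i\le l\}$. On this set $c(\eps,z)$ is a constant $c(\eps,x)$, because the $m_r$ are monomials in $z'$. Hence
\[
\langle\kappa_{r_0}\cdots\kappa_{r_j}\tau,\xi\rangle=\int L_x(\Phi_{c(\eps,x)})\,x_1\cdots x_l\,dx,
\]
and the integrand is bounded uniformly in $\eps$. For each $x$, the point $c(\eps,x)$ tends to the vertex $c^0$ of $\Sigma$ with $c^0_\rho=1$. By dominated convergence the limit is $\langle\Phi_{c^0}\tau',\xi\rangle$. Finally, $\Phi_{c^0}=v_\rho^{-j-1}$ if all $r_i=\rho$, and $\Phi_{c^0}=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
The statement is local. By linearity we may assume that $T=\pi_*\tau$, where $\tau$ is an elementary current times a holomorphic section, and where the pullback of $(E,\varphi)$ satisfies the hypothesis of Lemma~\ref{lma:scalar}. We have $U_\eps T=\pi_*(\pi^*U_\eps\,\tau)$, and $\pi^*U_\eps$ is the form $U_\eps$ of the pulled back complex. By Lemmas~\ref{lma:scalar} and~\ref{lma:limit},
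\begin{equation}\label{eq:Ulimit}
\lim_{\eps\to0^+}U_\eps T=\pi_*\sum_{j\geq0}v_\rho^{-j-1}\,t_\rho(\dbar t_\rho)^j\;\tau/m_\rho^{j+1},
\end{equation}
where the right-hand side is $0$ if $\rho=0$. This current is pseudomeromorphic.

By \eqref{eq:eps}, $R_\eps T=T-\nabla(U_\eps T)-U_\eps\nabla T$. Since $\nabla T$ is pseudomeromorphic, $\cR T$ exists and is pseudomeromorphic. Part (a) follows from this identity and $\nabla R_\eps=0$. The first two claims in (b) follow by applying the last two identities in \eqref{eq:eps} to $T$ and letting $\eps\to0$. If $\Box T=0$, then $R_\eps T=T$ for all $\eps$.

If $T$ is almost semi-meromorphic, then locally on $X$ we can take all the currents $\tau$ to live on one modification and to have no residue variables. Then \eqref{eq:Ulimit} shows that $\cU T$ is locally almost semi-meromorphic. It equals $U^ET$ where $\varphi$ has maximal rank, since $\sigma_\eps\to\sigma$ in $C^\infty$ there, and hence it equals $U^ET$ everywhere. Taking $T=\Id$ in (a) gives $\cR\Id=R^E$.
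\end{proof}

\section{The transformation law}\label{sec:law}

We now give the general form of Theorem~\ref{thm:main}. The operators $\cU$ and $\cR$ always refer to the target complex $E$.

\begin{thm}\label{thm:general}
Let $a\colon(F,\psi)\to(E,\varphi)$ be a morphism of Hermitian complexes, and let
\[
M:=aU^F-U^Ea-\nabla(U^EaU^F),
\]
so that $R^Ea-aR^F=\nabla M$. Then
\begin{equation}\label{eq:split}
M=\cR(aU^F)-\cU(aR^F)\qquad\text{and}\qquad R^Ea-\cR(aR^F)=\nabla\cR(aU^F).
\end{equation}
If $E$ is a resolution, then $\cR(aU^F)=0$, so that
\begin{equation}\label{eq:law}
R^Ea=\lim_{\eps\to0^+}\eps(\eps+\Box)^{-1}aR^F\qquad\text{and}\qquad M=-\cU(aR^F).
\end{equation}
In that case the following are equivalent:
\[
{\rm(i)}\ R^Ea=aR^F,\qquad{\rm(ii)}\ \varphi^*aR^F=0,\qquad{\rm(iii)}\ M=0.
\]
\end{thm}

For generically exact complexes, $M$ is the current in the comparison formula; see the proof of \cite[Theorem~3.2]{Lar1}. Theorem~\ref{thm:main} is obtained by restricting to $F_0=\Ok$.

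We say that a current with values in $E$, or in $\Hom(F,E)$, is \emph{negative} if for each $k$ its part with values in $E_k$, or in $\Hom(F,E_k)$, is a sum of currents of bidegree $(*,q)$ with $q<k$.

\begin{lma}\label{lma:neg}
If $E$ is a resolution and $T$ is pseudomeromorphic and negative, then $\cR T=0$.
\end{lma}

\begin{proof}
Let $\Delta=\varphi\varphi^*+\varphi^*\varphi$. It preserves $q$ and $k$, while $\Box-\Delta$ raises them by the same positive amount. Hence $R_\eps$ preserves $q-k$, and $S:=\cR T$ is negative. Suppose that $S\ne0$, and let $S_q$ be its nonzero part of lowest antiholomorphic degree $q$. Since $\Box S=0$, we have $\Delta S_q=0$. The map $\Delta$ is invertible on $E_k$ wherever $E$ is pointwise exact at $E_k$. By \eqref{eq:BE}, the $E_k$-part of $S_q$ thus has support in a subvariety of codimension at least $k$. It vanishes for $k>q$ by the dimension principle, and for $k\le q$ because $S$ is negative. So $S_q=0$, a contradiction.
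\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $\nabla(aU^F)=a-aR^F$. Theorem~\ref{thm:hodge}(a) and (c), applied to $T=aU^F$, give
\[
aU^F=\cR(aU^F)+\nabla(U^EaU^F)+U^Ea-\cU(aR^F),
\]
which is the first identity in \eqref{eq:split}. The second one follows since $\cR$ commutes with $\nabla$ and $\cR a=R^Ea$.

Assume that $E$ is a resolution. The $\Hom(F_\ell,E_k)$-component of $aU^F$ has bidegree $(0,k-\ell-1)$ with $\ell\geq0$, so $aU^F$ is negative. Thus $\cR(aU^F)=0$ by Lemma~\ref{lma:neg}, and \eqref{eq:law} follows. Now (i) implies (ii) since $\varphi^*R^E=0$ by Theorem~\ref{thm:hodge}(b) and (c). If (ii) holds, then $U_\eps aR^F=(\eps+\Box)^{-1}\varphi^*aR^F=0$, so $M=0$. Clearly (iii) implies (i).
\end{proof}

The same argument characterizes the Andersson--Wulcan current without reference to any regularization.

\begin{cor}
Let $E$ be a resolution and $\xi$ a holomorphic section of $E_0$. Among the currents $\xi-\nabla V$, with $V$ pseudomeromorphic and negative, exactly one is annihilated by $\varphi^*$, namely $R^E\xi$.
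\end{cor}

\begin{proof}
The current $R^E\xi=\xi-\nabla(U^E\xi)$ is of this form and is annihilated by $\varphi^*$. If $T=\xi-\nabla V$ and $\varphi^*T=0$, then $\Box T=\nabla(\varphi^*T)+\varphi^*\nabla T=0$. Hence $T=\cR T=R^E\xi-\nabla\cR V=R^E\xi$.
\end{proof}

Only resolutions admit a transformation law for all morphisms.

\begin{prop}\label{prop:exact}
If $E$ is not a resolution, then over some open set there is a morphism of Hermitian complexes $a\colon F\to E$ such that $R^F=0$ but $R^Ea\ne0$.
\end{prop}

\begin{proof}
Take $\ell\ge1$ and a germ $\xi$ in $\ker\varphi_\ell$ that is not in $\im\varphi_{\ell+1}$. Let $F$ consist of $F_\ell=F_{\ell-1}=\Ok$ with $\psi_\ell=1$, and put $a_\ell(1)=\xi$ and $a_{\ell-1}=0$. Then $a$ is a morphism, and $R^F=0$ since $F$ is pointwise exact. If $R^E\xi=0$, then $\xi=\nabla(U^E\xi)$, which contradicts Lemma~\ref{lma:dolb}.
\end{proof}

\subsection{Singular spaces and cohesive modules}\label{ssec:ext}

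Theorems~\ref{thm:hodge} and~\ref{thm:general} hold, with the same proofs, on any reduced complex space of pure dimension. Indeed, the facts about pseudomeromorphic currents that we used are valid there, \cite{AW3}, and \eqref{eq:BE} holds for finite free resolutions over any Noetherian ring.

They also hold for cohesive modules, which replace global resolutions on general complex manifolds, see \cite{Blo,Wei}. Here $E_0,\dots,E_N$ are smooth Hermitian bundles, and $\nabla=\varphi-D$ is a flat antiholomorphic superconnection, where $D$ collects the terms of positive form degree. A morphism is a smooth $\nabla$-closed form of total degree zero. By \cite[Lemma~4.5]{Blo}, $E$ locally has a holomorphic structure in which $\varphi$ is holomorphic, and then $D-\dbar$ is a smooth $\End E$-valued form. We call $E$ a resolution if these local complexes are resolutions.

Put $\Box=\nabla\varphi^*$, and replace $\dbar$ on $\End E$-valued forms by the supercommutator with $D$, also in the definition of $U^E$. This is an odd derivation which raises the antiholomorphic degree, commutes with pullbacks, and acts as $\dbar$ on functions. These are the only properties of $\dbar$ used in Lemmas~\ref{lma:series} and~\ref{lma:scalar}. Lemma~\ref{lma:limit} concerns scalar functions and is unchanged. The form $\Box-\Delta$ still raises $q$ and preserves $q-k$, so Lemma~\ref{lma:neg} holds, and the proofs of the two theorems then apply as written.

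\section{Smooth transformation laws and Cohen--Macaulay ideals}\label{sec:CM}

In this section we prove Theorem~\ref{thm:smooth}. Hats denote completion at the maximal ideal $\mathfrak m$. For a germ $g$ of a smooth function, we write $\hat g\in\hat\Ok$ for the series $\sum_\alpha\partial_z^\alpha g(0)z^\alpha/\alpha!$. The map $g\mapsto\hat g$ is $\Ok$-linear.

\begin{lma}\label{lma:taylor}
Let $f=(f_1,\dots,f_p)$ be a complete intersection vanishing at $0$, and let $g$ be smooth. If $g\mu^f=0$, then $\hat g\in\J(f)\hat\Ok$.
\end{lma}

\begin{proof}
Choose $h_1,\dots,h_{n-p}\in\mathfrak m$ such that $(f,h)$ has an isolated zero. Fix $k\ge1$, and let $\mu'$ be the Coleff--Herrera product of $(f,h_1^k,\dots,h_{n-p}^k)$. It is obtained from $\mu^f$ by successively multiplying by smooth forms $\dbar\chi(|h_i|^2/\eps)/h_i^k$, where $\chi$ is a cut-off function, and letting $\eps\to0$; see \cite{AW2,LS}. Hence $g\mu'=0$. The current $\mu'$ is supported at $0$, has finite order, and is annihilated by all $\bar z_i$. So $g_L\mu'=g\mu'=0$, where $g_L$ is the truncation of $\hat g$ at a sufficiently high degree $L\geq k$. By the duality theorem, $g_L\in\J(f)+\mathfrak m^k$. Thus $\hat g\in\J(f)\hat\Ok+\hat{\mathfrak m}^k$ for all $k$, and we conclude by Krull's intersection theorem.
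\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Assume first that $\J$ is Cohen--Macaulay of codimension $p$. Then $E$ is the direct sum of a resolution of length $p$ and a pointwise exact complex, so $\varphi_k$ has constant rank for $k>p$. Let $P$ be the projection of $E$ onto $\bigoplus_{k\ge p}E_k$. By Lemma~\ref{lma:series} and the remark after \eqref{eq:minors}, $U_\eps P$ converges in $C^\infty$ to a form $u$. The current $T=aR^\I$ satisfies $PT=T$ and $\nabla T=0$. Thus
\[
R^\J=\cR T=T-\nabla(uT)=(\Id-\nabla u)\,aR^\I,
\]
and we can take $A=(\Id-\nabla u)a$.

Conversely, assume that $R^\J=AR^\I$ with $A$ smooth. Choose a complete intersection $f=(f_1,\dots,f_p)$ in $\I$, and put $\mu=\mu^f$. By the first part, applied to $\J(f)\subseteq\I$, the current $R^\I$ is a smooth form times $\mu$. Hence $R^\J=A'\mu$ for some smooth $E$-valued form $A'$. If $\codim Z(\J)>p$, then
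\[
R^\J=\mathbf 1_{Z(\J)}R^\J=A'\,\mathbf 1_{Z(\J)}\mu=0
\]
by the dimension principle, which is impossible since $\J\neq\Ok$. So $\J$ has codimension $p$.

Write $R^\J_p=\mu\otimes b$, where $b$ is a smooth section of $E_p$. We have $\J R_p^\J=0$ and $\varphi_pR^\J_p=\dbar R^\J_{p-1}=0$. Let $c$ be a morphism from the Koszul complex of $f$ to $E$ with $c_0=1$. The corresponding current $M$ takes values in $\bigoplus_{k>p}E_k$ by \eqref{eq:law}, so
\[
R_p^\J-\mu\otimes c_p(e)=\varphi_{p+1}M_{p+1}.
\]
Let $E_k^\vee$ and $\varphi_k^\vee$ denote duals and transposes. By Lemma~\ref{lma:taylor}, the three relations just obtained imply that, modulo $\J(f)$,
\begin{equation}\label{eq:three}
\J\,\hat b\equiv0,\qquad\varphi_p\hat b\equiv0,\qquad \xi(\hat b)\equiv\xi(c_p(e))\ \text{ for all }\xi\in\ker\varphi_{p+1}^\vee .
\end{equation}

Put
\[
C=\coker\varphi_p^\vee,\qquad H=\ker\varphi^\vee_{p+1}/\im\varphi_p^\vee=\Ext^p(\Ok/\J,\Ok)\subseteq C,
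\]
and $Q=(\J(f):\J)/\J(f)$. The first two relations in \eqref{eq:three} show that $\xi\mapsto\xi(\hat b)$ defines a homomorphism $\theta\colon\hat C\to\hat Q$. By the third one, $\theta$ is given on $H$ by the natural map
\[
\Ext^p(\Ok/\J,\Ok)\to\Ext^p(\Ok/\J(f),\Ok)=\Ok/\J(f).
\]
This map is an isomorphism of $H$ onto $Q$, because the functors $\Ext^p(-,\Ok)$ and $\Hom(-,\Ok/\J(f))$ are isomorphic on $\Ok/\J(f)$-modules, \cite[Lemma~1.2.4]{BH}. Consequently, $\hat H$ is a direct summand of $\hat C$.

Since $\J$ has codimension $p$, we have $H\ne0$ and $\Ext^k(\Ok/\J,\Ok)=0$ for $k<p$. So
\[
0\to E_0^\vee\to\dots\to E_p^\vee\to C\to0
\]
is a free resolution, and $\Ext^p(\hat C,\hat\Ok)=\hat\Ok/\hat\J$. The summand $\hat H$ therefore has a free resolution of length $p$, and it has codimension at least $p$ since $\J H=0$. Dualizing this resolution, we see that $\Ext^p(\hat H,\hat\Ok)$ is nonzero and has a free resolution of length $p$. It is a direct summand of $\hat\Ok/\hat\J$, which is indecomposable, being cyclic over a local ring. Thus $\hat\Ok/\hat\J=\Ext^p(\hat H,\hat\Ok)$ has projective dimension $p$, and so has $\Ok/\J$. This means that $\J$ is Cohen--Macaulay.
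\end{proof}

\section{An example with an embedded component}

The following computation shows how the limit in \eqref{eq:main} creates a component that is not present in $R^\I$.

\begin{ex}
In $\C^2$, let $\I=(x^2)$ and $\J=(x^2,xy)$. Let $E_1$ and $E_2$ have orthonormal frames $e_1,e_2$ and $e'$, and put
\[
\varphi_1e_1=x^2,\qquad\varphi_1e_2=xy,\qquad\varphi_2e'=ye_1-xe_2 .
\]
We can choose $a$ so that $T:=aR^\I=\dbar(1/x^2)\otimes e_1$. Then $\varphi^*T=-\bar y\,\dbar(1/x^2)\otimes e'$ is nonzero, so $R^\J\neq aR^\I$. Since $\bar xT=0$,
\[
U_\eps T=-\frac{\bar y}{\eps+|y|^2}\,\dbar\frac1{x^2}\otimes e',
\]
and $R_\eps T=T-\nabla(U_\eps T)$ equals
\[
\frac{\eps}{\eps+|y|^2}\,\dbar\frac1{x^2}\otimes e_1+\frac{\bar y}{\eps+|y|^2}\,\dbar\frac1x\otimes e_2+\dbar\frac1{x^2}\wedge\dbar\frac{\bar y}{\eps+|y|^2}\otimes e'.
\]
By Theorem~\ref{thm:main},
\[
R^\J=\frac1y\,\dbar\frac1x\otimes e_2+\dbar\frac1{x^2}\wedge\dbar\frac1y\otimes e'.
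\]
The annihilators of the two terms give the primary decomposition $\J=(x)\cap(x^2,y)$.
\end{ex}

\section{The Jacobian ideal of a holomorphic mapping}\label{sec:jac}

We use the following theorem, due to Koll\'ar, \cite{Kol}, in the algebraic case and to Takegoshi, \cite{Tak}, in the analytic case. \emph{If $\pi\colon D\to V$ is a proper surjective holomorphic map from a connected K\"ahler manifold to a reduced irreducible complex space, then $R^q\pi_*K_D=0$ for $q>\dim D-\dim V$.}

To prove Theorem~\ref{thm:jac} we may assume that $f\not\equiv0$, $f(0)=0$ and $1\le m\le n$, the other cases being trivial. Let $X$ be a small neighborhood of $0$, and let $\pi\colon Y\to X$ be a projective log resolution of $\J(f)$, with $Y\subseteq X\times\PP^L$. Locally, $\pi^*f=f_0f'$, where the tuple $f'$ has no zeros. The divisor of $f_0$ is $\sum n_iD_i$, where the $D_i$ are smooth and connected. Only finitely many $D_i$ meet $\pi^{-1}(0)$, and the others do not affect germs at $0$. Let $\pi_i=\pi|_{D_i}$ and $V_i=\pi(D_i)$. The $V_i$ are irreducible, and their union is $Z(f)$.

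Let $g=[f']\colon Y\to\PP^{m-1}$, let $\omega$ be the Fubini--Study form, and put
\[
\mu_i=(\pi_i)_*\big(g^*\omega^{m-1}|_{D_i}\big).
\]
This is a closed positive $(m,m)$-current with support in $V_i$. Let $U^f$ and $R^f$ be the currents of the Koszul complex of $f$, applied to $1\in\Ok$. Let $e_1,\dots,e_m$ be the standard frame of $\Ok^{\oplus m}$, and let $e=e_1\wedge\dots\wedge e_m$. The first lemma is essentially due to Andersson, \cite{And1,And2}; we include the short proof.

\begin{lma}\label{lma:BM}
There is a constant $c$ such that $df\wedge R^f=c\sum_in_i\,\mu_i\wedge e$.
\end{lma}

\begin{proof}
With $s=\sum\bar f'_je_j/|f'|^2$, the current $R^f$ is the direct image of
\[
\sum_{k=1}^m\dbar\frac1{f_0^k}\wedge s\wedge(\dbar s)^{k-1}.
\]
Moreover, $\pi^*df=f_0^{m-1}df_0\wedge\vartheta+f_0^m\,df'_1\wedge\dots\wedge df'_m$, where
\[
\vartheta=\sum_j(-1)^{j-1}f'_j\,df'_1\wedge\dots\wedge\widehat{df'_j}\wedge\dots\wedge df'_m.
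\]
For $k\le m$ we have $f_0^m\dbar(1/f_0^k)=0$ and, by the Poincar\'e--Lelong formula,
\[
f_0^{m-1}\,\dbar\frac1{f_0^k}\wedge df_0=2\pi\mathrm i\,f_0^{m-k}\sum n_i[D_i].
\]
The latter vanishes unless $k=m$. Finally, $\vartheta\wedge s\wedge(\dbar s)^{m-1}$ is a constant times $|f'|^{-2m}\vartheta\wedge\bar\vartheta\wedge e$, and hence a constant times $g^*\omega^{m-1}\wedge e$.
\end{proof}

Let us call a germ of a current at $0$ \emph{$f$-exact} if it equals $\dbar\nu$ for some current $\nu$ such that $f_1\nu=\dots=f_m\nu=0$.

\begin{lma}\label{lma:fexact}
If $\eta$ is a holomorphic $(n-m)$-form on $X$ whose pullback to $W_{\rm reg}$ vanishes, then each $\eta\wedge\mu_i$ is $f$-exact.
\end{lma}

\begin{proof}
We first claim that if $\dim V_j>n-m$ and $\beta$ is a $\dbar$-closed $(n-1,m-1)$-current on $D_j$, then $(\pi_j)_*\beta$ is $f$-exact. Indeed, $m-1>\dim D_j-\dim V_j$, so $R^{m-1}(\pi_j)_*K_{D_j}=0$. Hence $\beta=\dbar\gamma$ over a neighborhood of $0$. The current $(\pi_j)_*\gamma$ is annihilated by $f$, since $\pi_j^*f=0$. This proves the claim.

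If $\dim V_i>n-m$, we apply the claim to $\beta=\pi_i^*\eta\wedge g^*\omega^{m-1}$ on $D_i$. By the support theorem for closed positive currents, \cite[Chapter~III, \S2]{Dem}, $\mu_i=0$ if $\dim V_i<n-m$, and $\mu_i$ is a constant times $[V_i]$ if $\dim V_i=n-m$. It remains to show, in this last case, that $\eta\wedge[V_i]$ is $f$-exact.

If $V_i$ is an irreducible component of $Z(f)$, then $V_i\subseteq W$, and $\eta\wedge[V_i]=0$. Otherwise $V_i\subsetneq V_j$ for some $j$, and then $\dim V_j>n-m$. There is an irreducible subvariety $V'\subseteq D_j$ of dimension $n-m$ with $\pi(V')=V_i$. To find it, start with an irreducible component of $\pi_j^{-1}(V_i)$ that maps onto $V_i$. If its dimension exceeds $n-m$, then all its fibers over $V_i$ have positive dimension, and so they meet every hyperplane in $\PP^L$. Its intersection with a hyperplane that does not contain it thus has a component of lower dimension that maps onto $V_i$, and we repeat the process.

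Now $(\pi_j)_*[V']$ is a positive multiple of $[V_i]$, and $\beta=\pi_j^*\eta\wedge[V']$ is a $\dbar$-closed $(n-1,m-1)$-current on $D_j$. By the claim, $\eta\wedge[V_i]$ is $f$-exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jac}]
If $\deg\eta>n-m$, both conditions hold trivially. Otherwise, each of them holds for $\eta$ if and only if it holds for all the forms $dz_K\wedge\eta$ of degree $n-m$. So we may assume that $\deg\eta=n-m$, and write $\eta\wedge df=h\,dz_1\wedge\dots\wedge dz_n$.

Assume that $h\in\J(f)$. Near a generic point of $W$, the tuple $f$ is a complete intersection, and $h\mu^f=0$. By the Poincar\'e--Lelong formula, \cite[Section~3.6]{CH}, $\mu^f\wedge df$ is a nonzero multiple of $[W]$ there. Hence $\eta\wedge[W]=0$ near generic points, which means that the pullback of $\eta$ to $W_{\rm reg}$ vanishes.

Conversely, assume that this pullback vanishes. By Lemmas~\ref{lma:BM} and~\ref{lma:fexact}, there is a $(0,m-1)$-current $\nu$ near $0$ that is annihilated by $f$ and satisfies $hR^f=\dbar\nu\wedge e$. The Koszul differential annihilates $\nu\wedge e$, so $hR^f=-\nabla(\nu\wedge e)$. Therefore
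\[
h=\nabla(hU^f)+hR^f=\nabla(hU^f-\nu\wedge e),
\]
and $h\in\J(f)$ by Lemma~\ref{lma:dolb}. Formula \eqref{eq:vasc} is the case where $\eta$ is a function.
\end{proof}

\end{document}
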